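\documentclass[onecolumn,amsmath,amssymb,aps,prb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Nw}{\mathcal{N}_w}

\begin{document}

\title{False Signatures of Many-Body Localization in Strongly Interacting Dot Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The imbalance and number entropy of a charge density wave have been proposed as a way to separate many-body localization from interaction-induced freezing in quantum dot arrays. We analyze this test for arrays of any even length $L$ and prove that it gives false signatures at strong repulsion $V$. Disorder $h$ far weaker than the tunnelling $\tau$ preserves the density wave once $h\gg\tau(1/L+\tau^2/V^2)^{1/2}$. In the thermodynamic limit it does so for times of order at least $hV^3/\tau^5$, well beyond the clean relaxation time $V^2/\tau^3$. At $V=\infty$ we prove the two-sided law $1-\I\asymp\min(1,\tau^2/h^2L)$ for the long-time imbalance, and show that the verdict of the test depends on $L$ modulo four. We then prove that the charge transferred from random initial configurations is free of this defect. For every $V\ge\tau$ its mean square over a time $T$ is at least of order $\min(L,\tau T,\tau/h)$, while at fixed $T$ it vanishes at strong disorder uniformly in $V$ and $L$.
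\end{abstract}

\maketitle

\section{Introduction}

Many-body localization (MBL) allows a disordered interacting system to remember its initial state \cite{Abanin,Sierant}. Experiments usually look for this memory in the imbalance of a charge density wave (CDW) \cite{Schreiber}, or in a small number entropy \cite{Lukin}. Both require only occupation measurements, which makes them attractive for gate-defined quantum dot arrays \cite{Hensgens}.

In such arrays the repulsion between neighbouring dots can exceed the tunnelling, and can hinder motion without disorder. Nico-Katz \emph{et al.}~\cite{NicoKatz} studied this difficulty numerically for $8$ and $10$ dots. They proposed scanning the disorder, with a crossover in both the imbalance and the number entropy signalling MBL, and a crossover in the imbalance alone signalling an interaction-induced insulator. They attributed the insulating regime to a coherent ``rolling'' of the CDW, and left its analysis open.

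Later numerical work has refined charge-based probes, using site-resolved dynamics \cite{Haldar} and the charge transport capacity \cite{Jiang}. For strong repulsion, De Tomasi \emph{et al.}~\cite{DeTomasi} mapped sectors with one mobile defect to a correlated Anderson model. They found numerically that these sectors localize at weak disorder while large sectors remain ergodic. Reentrant localization of N\'eel order has also been observed \cite{Enss}. Domain walls are known to be confined by uniform \cite{Lerose} and random \cite{Fisher,Lavarelo,Bayocboc} forces, and localization in a random-walk potential was studied in Ref.~\cite{Luck}. The rigorous localization results we know of concern strong disorder \cite{DeRoeck} or fixed energy windows of the ferromagnetic chain \cite{Elgart}. They do not cover a CDW at weak disorder.

Here we prove that strong repulsion makes the CDW a misleading probe. Our main result, a bound on the imbalance, holds for the full interacting chain at finite repulsion and any size. We sharpen it to a two-sided law at infinite repulsion. We also give a charge measurement that provably cannot be frozen by interactions.

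Section~\ref{sec:model} sets out the model and Sec.~\ref{sec:probes} the observables. The results are stated in Sec.~\ref{sec:results} and their limits are discussed in Sec.~\ref{sec:disc}. The appendices contain the proofs.

\section{Model Hamiltonian}
\label{sec:model}

We use the open chain of Ref.~\cite{NicoKatz}, with $L=2N$ dots:
\begin{equation}
H=\tau\sum_{j=1}^{L-1}(c_j^\dagger c_{j+1}+\text{h.c.})+V\sum_{j=1}^{L-1}n_jn_{j+1}+\sum_{j=1}^Lh_jn_j .
\end{equation}
Here $V\ge0$ and the $h_j$ are independent and uniform on $[-h,h]$. We set $\tau=\hbar=1$. The symbol $\E$ denotes the disorder average, and an overline denotes the infinite-time average. Constants $c,C>0$ are absolute and may change from line to line.

The CDW is the state $|\bullet\circ\bullet\circ\cdots\bullet\circ\rangle$. Let $m_j=1-n_j$ for odd $j$ and $m_j=n_j$ for even $j$, so that $m_j=1$ marks a dot that differs from the CDW. Up to a constant the disorder term is $\sum_j\eta_jm_j$, where the $\eta_j=(-1)^jh_j$ are again independent and uniform.

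Put $n_0=n_{L+1}=0$, and let $w_j$ project onto $n_j=n_{j+1}$. We call such a bond a \emph{wall}. Then $|m_{j+1}-m_j|=w_j$ for $1\le j<L$, and
\begin{equation}\label{eq:walls}
\Nw=\sum_{j=0}^Lw_j=2\sum_jn_jn_{j+1}+L+1-2\sum_jn_j .
\end{equation}
At fixed particle number the interaction is therefore $V\Nw/2$ plus a constant. The CDW contains exactly one wall, at its right end.

\section{Probing Quantities}
\label{sec:probes}

The first two quantities are measured after a quench from the CDW. The imbalance is
\begin{equation}
\I(t)=\frac2L\sum_j(-1)^{j+1}\langle n_j(t)\rangle=1-\frac2L\sum_j\langle m_j(t)\rangle .
\end{equation}
The number entropy $S_N(t)$ is the Shannon entropy of the left-half charge $Q=\sum_{j\le N}n_j$. We measure it in bits and do not divide by the subsystem size.

The third quantity uses a different preparation. In each run, every dot is filled independently with probability $1/4$. The array evolves for a time drawn uniformly from $[0,T]$, and the change in $Q$ is recorded. The initial configuration is an eigenstate of $Q$, so the mean square of this change is
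\begin{equation}\label{eq:Q}
\Q(T)=\frac1T\int_0^T\big\langle[Q(t)-Q]^2\big\rangle_{1/4}\,dt ,
\end{equation}
where $\langle\cdot\rangle_{1/4}$ is the product state of density $1/4$. We call $\Q$ the \emph{charge transfer}. Up to normalization and filling, its infinite-time limit is the squared Frobenius norm studied numerically in Ref.~\cite{Jiang}.

\section{False and Reliable Signatures of Localization}
\label{sec:results}

At large $V$ the quench produces a dilute gas of walls. One comes from the boundary, and a density of order $V^{-2}$ is created in the bulk. We therefore define
\begin{equation}
\rho=\frac1L+\frac1{V^2},\qquad h_*=\sqrt\rho .
\end{equation}
Ballistic walls are expected to erase the CDW in a time of order $1/\rho$. For the infinite clean chain, a relaxation time of order $V^2$ was indeed found numerically \cite{Barmettler}. Very weak disorder prevents relaxation on this time scale.

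\begin{theorem}\label{th:1}
Let $0<h\le1$, $V>0$ and $t\ge0$. Set $\ell=\lceil\max\{h^{-2},(t/h)^{2/3}\}\rceil$ and $\varepsilon=\rho\ell$. For every even $L$,
\begin{equation}
\E\sup_{0\le s\le t}\,[1-\I(s)]\le C\varepsilon\ln(2+1/\varepsilon).
\end{equation}
\end{theorem}

The imbalance thus stays close to one whenever $h\gg h_*$ and $t\ll(h/h_*)\rho^{-1}$. In the thermodynamic limit these conditions read $h\gg1/V$ and $t\ll hV^3$.

The mechanism is a dynamical version of the Imry--Ma estimate \cite{ImryMa}. Reversing a domain of length $\ell$ changes its field energy by about $h\sqrt\ell$, and this energy must be carried a distance of order $\ell$. Only walls can carry it, each at a bounded rate, so the process takes a time of order $h\ell^{3/2}$ or more. Appendices~\ref{app:map} and \ref{app:finite} turn this into a proof.

The entropies give no warning. The state of dot $j$ is diagonal and has entropy at most $2\langle m_j\rangle^{1/2}$. By subadditivity, the half-chain von Neumann entropy per site is at most $C\sqrt{1-\I}$. The same bound holds for the von Neumann and number entropies of two adjacent dots, averaged over position.

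As $V\to\infty$ at fixed $L$ and $t$, the dynamics is projected onto configurations with no adjacent electrons. There are $N+1$ of them. We write $|k\rangle$, $0\le k\le N$, for the one in which the last $k$ electrons have moved one dot to the right. Up to a constant, the projected Hamiltonian is
\begin{equation}\label{eq:A}
A=\sum_{k=0}^{N-1}\big(|k+1\rangle\langle k|+\text{h.c.}\big)+\sum_{k=0}^NW_k|k\rangle\langle k|,
\qquad W_k=\xi_1+\dots+\xi_k ,
\end{equation}
with $W_0=0$ and $\xi_k=h_{L+2-2k}-h_{L+1-2k}$. In this limit the rolling of Ref.~\cite{NicoKatz} is the motion of one wall in a random-walk potential, and we can control it at all times.

\begin{theorem}\label{th:2}
Let $V=\infty$ and $\gamma=h^2L$.

(a) For $0<h\le1$,
\begin{equation}
c\min(1,\gamma^{-1})\le\E\,[1-\overline{\I}]\le\E\sup_t\,[1-\I(t)]\le C\min(1,\gamma^{-1}).
\end{equation}
For $h=0$ one has $\overline\I=0$.

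(b) If $L\equiv0\pmod4$, then $S_N(t)=0$ for all $h$ and $t$.

(c) If $L\equiv2\pmod4$, then $\overline{S_N}\ge1-C(\ln L)^2/L$ for $h=0$, whereas $\E\sup_tS_N(t)\le Ce^{-c\gamma^{1/3}}$ for $0<h\le1$.
\end{theorem}

Now apply the rule of Ref.~\cite{NicoKatz} to these half-chain data in a long array. For $L\equiv0\pmod4$ only the imbalance changes with $h$, so the rule reports an interaction-induced insulator. After two dots are added, both quantities change and the rule reports MBL. It does so as soon as $h\gg L^{-1/2}$, although only one wall is moving. In that array the two central dots always hold exactly one electron, so the local version of the rule gives the opposite verdict.

Both theorems rest on the scarcity of walls. Random configurations contain a finite density of walls, and the charge transfer obeys bounds that are uniform in the interaction.

\begin{theorem}\label{th:3}
Let $L\ge6$.

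(a) Suppose $\Lambda=\min(L,T,1/h)\ge1$. For every realization of the disorder,
\begin{equation}
\Q(T)\ge c\Lambda\quad\text{for all }V\ge1,\qquad
\Q(T)\ge c\Lambda^{1/3}\quad\text{for all }V\ge0 .
\end{equation}

(b) For all $V$, $T$ and $h>0$, one has $\E\,\Q(T)\le(6T+16T^2)/h$.
\end{theorem}

Part (a) extends the Mazur argument of Zotos, Naef and Prelov\v{s}ek \cite{Mazur,Zotos} to one cut of a finite disordered array at finite time. Almost-conserved operators were used for clean open chains in Ref.~\cite{Ilievski}. The linear dependence on $L$ is optimal, since $\Q\le4\,\mathrm{Var}\,Q=3L/8$.

For $V\ge1$, a measured value $\Q<c\min(L,T)$ with $T\ge1$ certifies $h\ge\min(1,c/\Q)$, however large $V$ is. Only charge loading and charge sensing are needed. Expanding in the central hopping bounds the amplitude for transferring at least $k$ electrons by $\sum_{n\ge k}T^n/n!$. The number of runs needed to estimate $\Q$ at fixed $T$ is therefore bounded independently of $L$ and $V$.

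Together, Theorems~\ref{th:1} and \ref{th:3} exhibit a false signature at finite $V$. Take $h=V^{-1/2}$, $T=V^{9/4}$ and any even $L\ge V^2$. As $V\to\infty$,
\begin{equation}
\E\sup_{t\le T}\,[1-\I(t)]\le CV^{-1/6}\ln V\to0,\qquad \Q(T)\ge c\sqrt V\to\infty .
\end{equation}
The CDW probes approach the values of a perfect insulator, over a time much longer than $V^2$. Under the same Hamiltonians and over the same time, the charge transfer diverges.

\section{Discussions}
\label{sec:disc}

At strong repulsion, a CDW quench measures the pinning of a dilute gas of walls. A disorder strength well above $h_*$ is enough to pin them, and $h_*$ vanishes for long, strongly interacting arrays. By comparison, the numerical MBL threshold in the large sectors at $V=\infty$ is $h\approx4\tau$ \cite{DeTomasi}. Adding the number entropy to the imbalance does not resolve this discrepancy, so we recommend changing the initial state.

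Our constants are not optimized. The theorems describe how the test scales, and they do not dispute the data of Ref.~\cite{NicoKatz} at $L\le10$ and $V\le4\tau$. At finite $V$ we prove only a lower bound on the lifetime of the CDW. The clean time $V^2$ is quoted for comparison and enters no proof. We also do not prove thermalization at any fixed $h>0$. Finally, $\Q$ separates disorder-induced from interaction-induced freezing, but it does not separate MBL from Anderson localization.

\appendix

\section{Mapping to a Model with Conserved Walls}
\label{app:map}

We work in the Jordan--Wigner spin representation and drop functions of the total charge. Then $H=V\Nw/2+\sum_jy_j$, where $y_j$ is $\eta_jm_j$ plus the hopping on bond $(j,j+1)$, if present. We use a finite-order version of the standard Schrieffer--Wolff construction (see, e.g., Ref.~\cite{ADHH}).

\begin{lemma}\label{lem}
There are absolute constants $V_0$ and $r\ge1$ with the following property. For $V\ge V_0$ and $h\le1$ there is a unitary $U$ such that
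\begin{equation}
UHU^\dagger=\tfrac V2\Nw+\sum_{j=0}^Ld_j+R ,
\end{equation}
and:

(i) Each $d_j$ is Hermitian, is supported within distance $r$ of $j$, commutes with $\Nw$, and has norm at most $C$.

(ii) If $O$ is supported on at most $2r+1$ consecutive dots, then $\|UOU^\dagger-O\|\le C\|O\|/V$ and $\|[R,O]\|\le C\|O\|/V^5$.

(iii) Every configuration with no wall within distance $r+1$ of $j$ is an eigenvector of $d_j$. For $r+1<j<L-r$ its eigenvalue is $\alpha_j+(\eta_j+\delta_j)m_j$, where $\alpha_j$ and $\delta_j$ are numbers and $|\delta_j|\le Ch/V$.
\end{lemma}

\emph{Proof.} Take $U=e^S$ with $S=\sum_{k=1}^5V^{-k}S_k$. The coefficient of $V^{1-k}$ in $e^SHe^{-S}$ is $[S_k,\Nw/2]+Y_k$. Here $Y_1=\sum_jy_j$, and for $k>1$ the operator $Y_k$ is a finite combination of nested commutators of $S_1,\dots,S_{k-1}$ with $\Nw/2$ or $Y_1$.

Label each commutator by its innermost term, $w_j/2$ or $y_j$. By induction this gives $Y_k=\sum_jY_{kj}$, with Hermitian terms of bounded range and norm. Decompose $Y_{kj}=\sum_\nu Y_{kj}^\nu$, where $[\Nw/2,Y_{kj}^\nu]=\nu Y_{kj}^\nu$. The integers $\nu$ are bounded, and the decomposition enlarges the support by at most one dot on each side. Define
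\begin{equation}
S_k=\sum_j\sum_{\nu\ne0}\frac{Y_{kj}^\nu}{\nu},\qquad d_j=\sum_{k=1}^5V^{1-k}Y_{kj}^0 .
\end{equation}
Then $S_k$ is anti-Hermitian and cancels every component with $\nu\ne0$. This proves (i), and leaves in $R$ only terms of order $V^{-5}$ and higher.

The $n$-fold commutator of $S$ with a bounded local term has range $O(n)$ and norm at most $n!(C/V)^n$. The part of $R$ coming from $n$-fold commutators is thus a sum over $j$ of terms of range $O(n)$ and norm at most $C^nV^{-\max(5,n-1)}$. For large $V_0$ the series converge geometrically, which gives (ii).

If no wall touches the support of $d_j$, any change of configuration inside that support increases $\Nw$. Since $d_j$ conserves $\Nw$, it acts as a number, which depends only on which of the two alternating patterns is present. The term $k=1$ contributes $\eta_jm_j$. The others contribute $1/V$ times a polynomial in the nearby fields, of bounded degree and with bounded coefficients.

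Choose $r$ large enough that $w_0$ and $w_L$ do not enter $d_j$ for $r+1<j<L-r$. At zero field the construction of such a $d_j$ is invariant under the global spin flip, which exchanges the two patterns. The constant terms of the two polynomials therefore agree, and $|\delta_j|\le Ch/V$. \hfill$\square$

\section{Derivation of the Imbalance Bound at Finite Interaction}
\label{app:finite}

We prove Theorem~\ref{th:1}. Since $1-\I\le2$, we may assume that $\varepsilon$ is below a small absolute constant. The inequality $1\le\ell\le\varepsilon V^2$ then gives $V\ge V_0$ and $t\le h\ell^{3/2}\le V^3$. Let $\psi(s)$ be the evolved CDW, with $s\le t$, and let $\langle\cdot\rangle_s$ denote expectation in $U\psi(s)$.

\emph{Number of walls.} For $P=m_j$ or $P=w_j$, Lemma~\ref{lem}(ii) gives
\begin{equation}\label{eq:dress}
\big|\,\|PU\psi\|-\|P\psi\|\,\big|\le C/V .
\end{equation}
Hence $\langle m_j\rangle_0\le C/V^2$ and $\langle\Nw\rangle_0\le C\rho L$. Only $R$ changes $\Nw$, at a rate at most $CL/V^5$. Writing $u_j=\langle m_j\rangle_s\in[0,1]$, we obtain
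\begin{equation}\label{eq:TV}
\sum_{j=1}^{L-1}|u_{j+1}-u_j|\le\langle\Nw\rangle_s\le C\rho L .
\end{equation}

\emph{Energy balance.} Let $D_\phi=\sum_j\phi_jd_j$, where $|\phi_j|\le1$ and $|\phi_{j+1}-\phi_j|\le2/\ell$. Then
\begin{equation}
\frac{d}{ds}\langle D_\phi\rangle_s=\sum_{0<k-j\le2r}(\phi_k-\phi_j)\langle i[d_j,d_k]\rangle_s+\langle i[R,D_\phi]\rangle_s .
\end{equation}
Suppose a Hermitian operator $O$ annihilates every configuration with no wall in a set of bonds $B$. Then $O=POP$, where $P\le\sum_{i\in B}w_i$ projects onto the remaining configurations. Consequently $|\langle O\rangle|\le\|O\|\sum_{i\in B}\langle w_i\rangle$.

By Lemma~\ref{lem}(iii), this applies to $i[d_j,d_k]$, with $B$ a bounded neighbourhood of $j$. Together with Eq.~\eqref{eq:TV} it gives
\begin{equation}
|\langle D_\phi\rangle_s-\langle D_\phi\rangle_0|\le Ct\,(\rho L/\ell+L/V^5).
\end{equation}
It also applies to $d_j-\alpha_j-(\eta_j+\delta_j)m_j$. For the boundedly many $j$ near the ends we set $\delta_j=0$, at a total cost $C\le C\rho L$. The constants $\alpha_j$ cancel between the two times, so
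\begin{equation}\label{eq:balance}
\Big|\sum_{j=1}^L\phi_j(\eta_j+\delta_j)u_j\Big|\le C\rho L\,(1+t/\ell)\le C\rho L\,h\sqrt\ell .
\end{equation}
The last step uses the definition of $\ell$. The estimate holds for every realization, so $\phi$ may depend on the disorder.

\emph{Choice of $\phi$.} Divide the chain into blocks of $\ell$ dots, leaving fewer than $\ell$ dots over. Number the dots of a block $i=1,\dots,\ell$, and put
\begin{equation}
f_i=\frac{\min(i,\ell+1-i)}{\ell},\qquad M_i=\sum_{k\le i}f_k\eta_k .
\end{equation}
Call the block \emph{good} if $|M_\ell|\ge c_1h\sqrt\ell$ and $\max_i|M_i|\le C_1h\sqrt\ell$. We have $\E M_\ell^2\asymp h^2\ell$ and $\E M_\ell^4\le3(\E M_\ell^2)^2$. By the Paley--Zygmund and Kolmogorov inequalities, absolute constants $c_1,C_1$ can be chosen so that each block is good with probability at least an absolute $\kappa>0$. Different blocks are independent.

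Set $\phi_i=f_i\,\mathrm{sgn}M_\ell$ on good blocks, and $\phi=0$ elsewhere. For a good block $b$, let $u_b$ be the value of $u$ on its last dot and $v_b$ the total variation of $u$ inside it. Summation by parts gives
\begin{equation}
\sum_i\phi_i\eta_iu_i=|M_\ell|u_b-\mathrm{sgn}M_\ell\sum_{i<\ell}M_i(u_{i+1}-u_i)\ge h\sqrt\ell\,(c_1u_b-C_1v_b).
\end{equation}
The terms containing $\delta_i$ are bounded by $C(h\ell/V)(u_b+v_b)\le C\sqrt\varepsilon\,h\sqrt\ell\,(u_b+v_b)$, and can be absorbed for small $\varepsilon$. Equations~\eqref{eq:TV} and \eqref{eq:balance} now yield
\begin{equation}\label{eq:good}
\sum_{b\ \rm good}u_b\le C\rho L .
\end{equation}

\emph{The remaining dots.} Let $g=\lceil\kappa^{-1}\ln(1/\varepsilon)\rceil$. For small $\varepsilon$ we have $g\ell\le g\varepsilon L\le L$. Form groups of $g$ consecutive blocks, and attach all leftover dots to the last group. Each group has at most $2g\ell$ dots.

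If a group contains a good block $b$, every $u_j$ in it is at most $u_b$ plus the variation of $u$ over the group. By Eqs.~\eqref{eq:TV} and \eqref{eq:good}, these groups contribute at most $Cg\ell\rho L$ to $\sum_ju_j$, for all $s\le t$ at once. A given group contains no good block with probability at most $(1-\kappa)^g\le\varepsilon$, and there we use $u_j\le1$. Hence
\begin{equation}
\E\sup_{s\le t}\frac1L\sum_ju_j\le Cg\varepsilon .
\end{equation}
By Eq.~\eqref{eq:dress}, the physical expectation of $m_j$ is at most $2u_j+C/V^2$. This proves the theorem. \hfill$\square$

\section{Rolling State at Infinite Interaction}
\label{app:roll}

We prove Theorem~\ref{th:2}. Let $X|k\rangle=k|k\rangle$, so that $1-\I=2\langle X\rangle/N$. Each electron stays on its own pair of dots $(2i-1,2i)$. For even $N$ no pair straddles the central cut, which proves (b). For odd $N$, $S_N$ is the binary entropy of $P(t)=\Pr_t[X>N/2]$, and therefore
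\begin{equation}\label{eq:binary}
1-4\big(P-\tfrac12\big)^2\le S_N\le2\sqrt P .
\end{equation}

The $\xi_k$ are independent and symmetric. They satisfy $|\xi_k|\le2h$, have variance $2h^2/3$, and have density at most $1/(2h)$. The spectrum of $A$ is simple. Let $\mu$ be the spectral measure of $|0\rangle$. Its orthonormal polynomials obey
\begin{equation}\label{eq:rec}
p_{k+1}=(E-W_k)p_k-p_{k-1},\qquad p_0=1,\quad p_{-1}=0 .
\end{equation}
The wave function is $\psi_k(t)=\int e^{-iEt}p_k\,d\mu$, and an eigenvalue $E$ has weight $\mu(\{E\})=1/\sum_{k\le N}p_k(E)^2$.

\subsection{Upper bounds}

We use two standard facts \cite{SimonWolff,AW}. The first is spectral averaging: the spectral measures $\mu_v$ of $|0\rangle$ for $A_0+v|0\rangle\langle0|$ satisfy $\int\mu_v(dE)\,dv=dE$. The second follows from Boole's identity: any matrix element $G(E)$ of the resolvent of a real symmetric matrix satisfies $|\{E:|G(E)|>s\}|\le4/s$. It implies $\int_J|G|^{1/2}dE\le C|J|^{1/2}$ on every interval $J$.

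Write $|p_k|=\min(1,|p_k|)\max(1,|p_k|)$. Since $\int p_k^2\,d\mu=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\sup_t|\psi_k(t)|^2\le2\beta_k,\qquad\beta_k=\int\min(1,p_k^2)\,d\mu .
\end{equation}

Fix an integer $y\ge1$, and put $n=\lceil y/h\rceil$ and $k_y=3y^3/h^2$. Note that $hn\le2y$. We may assume $k_y<N$. Since $|W_j|\le4y$ for $j\le n$, we have $\|A^n|0\rangle\|\le(6y)^n$. It follows that $\mu(|E|>12y)\le4^{-n}$.

Shift all energies by $\xi_1$, writing $E'=E-\xi_1$ and $W_j'=W_j-\xi_1$. Then $W_0'=-\xi_1$ is independent of the other $W_j'$. The energies that remain lie in $J=[-14y,14y]$.

Let $\Omega_y$ be the event that $|W'_m|\ge22y$ for some $2\le m\le y^3/h^2$. It does not involve $\xi_1$. By the Paley--Zygmund inequality, over $\lceil Cy^2/h^2\rceil$ steps the walk moves by more than $44y$ with probability at least $c$. Independence of disjoint segments gives $\Pr(\Omega_y^c)\le Ce^{-cy}$.

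On $\Omega_y$, the interval $B=[m,m+n-1]$ is a barrier, with $|W'_j-E'|\ge4$ for all $j\in B$ and $E'\in J$. Let $G_{[a,b]}$ be the resolvent at $E'$ of the shifted matrix restricted to $[a,b]$. At an eigenvalue of $A$ one has $|p_k|=|G_{[1,N]}(1,k)|$. For $k>k_y\ge m+n$, Cramer's rule gives, for almost every $E'$,
\begin{equation}
|G_{[1,N]}(1,k)|=|G_{[1,N]}(1,m-1)|\;|G_B(m,m+n-1)|\;|G_{[m,N]}(m+n,k)| .
\end{equation}
The middle factor is the inverse modulus of a tridiagonal determinant. The leading minors obey $|D_j|\ge4|D_{j-1}|-|D_{j-2}|$, so this factor is at most $3^{-n}$.

We now average over $\xi_1$, use $\min(1,p_k^2)\le|p_k|^{1/4}$, and apply Cauchy--Schwarz to the two outer factors. On $\Omega_y$ this yields
\begin{equation}
\E_{\xi_1}\beta_k\le4^{-n}+\frac1{2h}\int_J|G_{[1,N]}(1,k)|^{1/4}dE'\le\frac{C\sqrt y}{h}\,3^{-y/(4h)} .
\end{equation}
The shell $k_y<k\le k_{y+1}$ contains at most $Cy^3/h^2$ sites. Moreover $y^{7/2}h^{-3}3^{-y/(4h)}\le Ce^{-cy}$ for $h\le1$. Outside $\Omega_y$ we bound the weight of the shell by one. Summing over shells,
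\begin{equation}\label{eq:tail}
\E\sup_t{\textstyle\Pr_t}[X>k]\le C\exp[-c(h^2k)^{1/3}] .
\end{equation}
Summing over $k$ gives $\E\sup_t\langle X\rangle\le C/h^2$. With $X\le N$, this is the upper bound in (a). Taking $k=N/2$ and using Eq.~\eqref{eq:binary} gives the second claim in (c).

\subsection{Lower bound}

Let $K=\min(N,\lfloor1/(16h^2)\rfloor)$. We show that $\E\overline{\langle X\rangle}\ge c\max(K,1)$, which is the lower bound in (a).

The measure $\mu$ has mean $0$, variance $1$ and fourth moment at most $6$. For two independent samples, $E_1-E_2$ has second moment $2$ and fourth moment at most $18$. By Cauchy--Schwarz,
\begin{equation}
\overline{\langle X\rangle}\ge1-\overline{|\psi_0|^2}=\Pr(E_1\ne E_2)\ge\tfrac29 .
\end{equation}
We may therefore assume that $K$ is large, and in particular that $h\le1/8$.

Fix $|E|\le1/2$, and let $v$ solve the recurrence in Eq.~\eqref{eq:rec} with $(v_0,v_{-1})=(1,0)$ or $(0,1)$. The quantity
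\begin{equation}
Z_k=v_k^2+v_{k-1}^2-(E-W_k)v_kv_{k-1}
\end{equation}
satisfies $Z_0=1$ and $Z_{k+1}=Z_k+\xi_{k+1}v_{k+1}v_k$. Since $v_{k+1}$ depends only on $\xi_1,\dots,\xi_k$, it is a martingale. Stop it when $|W_k|$ first exceeds $1/2$. Up to and including that step, $Z_k\ge\frac38(v_k^2+v_{k-1}^2)$.

Each of the two stopped martingales exceeds $8$ with probability at most $1/8$. By Kolmogorov's inequality, stopping occurs by step $K$ with probability at most $1/4$. So with probability at least $1/2$, the transfer matrices $\mathsf M_k(E):(v_0,v_{-1})\mapsto(v_k,v_{k-1})$ have norm at most $7$ for all $k\le K$. Call such an $E$ \emph{regular}. The expected Lebesgue measure of the regular energies in $[-1/2,1/2]$ is at least $1/2$.

Let $E$ be regular. Since $\det\mathsf M_k=1$, we have $p_k^2+p_{k-1}^2\asymp1$ for $k\le K$. The vector $\chi_k=p_k(E)(1-k/K)_+$ then satisfies $\|\chi\|^2\ge cK$ and $\|(A-E)\chi\|^2\le C/K$. For a large absolute constant $b$, at least half its spectral weight lies in $J_E=[E-b/K,E+b/K]$.

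For $\tilde E\in J_E$, variation of constants gives
\begin{equation}
\|\mathsf M_k(\tilde E)\|\le7+\frac{49b}K\sum_{j<k}\|\mathsf M_j(\tilde E)\| .
\end{equation}
By Gronwall's inequality these norms are also bounded by an absolute constant. Hence every eigenvalue in $J_E$ has weight at most $C_2/K$. Furthermore,
\begin{equation}
cK\le\int_{J_E}\Big|\sum_k\chi_kp_k(\tilde E)\Big|^2d\mu(\tilde E)\le CK^2\mu(J_E).
\end{equation}

Let $\Sigma$ be the set of eigenvalues of weight at most $C_2/K$. We have shown that $\mu(\Sigma\cap J_E)\ge c/K$ for every regular $E$. Integrating over regular $E$ gives $\E\mu(\Sigma)\ge c_2$.

The normalized eigenvectors together place total weight $q$ on the sites $k<q$. Therefore
\begin{equation}
\overline{\Pr[X\ge q]}\ge\mu(\Sigma)-C_2q/K .
\end{equation}
Choosing $q=\lfloor c_2K/(2C_2)\rfloor$ gives $\E\overline{\langle X\rangle}\ge cK$.

\subsection{The clean chain}

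For $h=0$ the eigenvectors are $\varphi_a(k)=\sqrt{2/(N+2)}\sin[(k+1)\theta_a]$, with $\theta_a=\pi a/(N+2)$ and $E_a=2\cos\theta_a$. Each $\varphi_a^2$ is reflection symmetric. Hence $\overline\I=0$, and $\overline P=1/2$ for odd $N$.

Let $\Pi$ project onto $X>N/2$, and put $\omega_a=\varphi_a(0)$. Then $\omega_a^2\le2/N$ and
\begin{equation}
P(t)-\tfrac12=\sum_{d\ne0}\sum_a\omega_a\omega_{a+d}\,\Pi_{a,a+d}\,e^{i(E_a-E_{a+d})t}.
\end{equation}
Summing the geometric series in $\Pi_{ab}$ gives $|\Pi_{a,a+d}|\le2/|d|$, because
\begin{equation}
\sin\frac{\theta_a+\theta_b}2\ge\Big|\sin\frac{\theta_a-\theta_b}2\Big|\ge\frac{|a-b|}{N+2}.
\end{equation}
At fixed $d$, the frequency $E_a-E_{a+d}=4\sin(\theta_d/2)\sin(\theta_a+\theta_d/2)$ takes each value at most twice. The inner sum thus has root mean square at most $4/(|d|\sqrt N)$ in time. The triangle inequality gives $\overline{(P-1/2)^2}\le C(\ln L)^2/L$, and Eq.~\eqref{eq:binary} completes (c). \hfill$\square$

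\section{Derivation of the Charge-Transfer Bounds}
\label{app:transfer}

We prove Theorem~\ref{th:3}. Expectations refer to the stationary state $\langle\cdot\rangle_{1/4}$, with $\|O\|_2^2=\langle O^\dagger O\rangle$ and $\dot O=i[H,O]$. Define
\begin{equation}
a_{x,y}=i(c_x^\dagger c_y-c_y^\dagger c_x),\qquad b_{x,y}=c_x^\dagger c_y+c_y^\dagger c_x,\qquad z_x=n_x-\tfrac12 .
\end{equation}
Write $j_x=a_{x,x+1}$ and $\vartheta_x=b_{x-1,x+1}$. Then $\dot z_x=j_{x-1}-j_x$ and $\dot Q=-j_N$.

\emph{Part (a).} Let $q(t)=Q(t)-Q$. For any Hermitian $G$, stationarity gives $\frac d{dt}\langle q(t)G\rangle=\langle\dot QG\rangle-\langle q(t)\dot G\rangle$. We integrate up to $t$, average over $t\in[0,T]$, and apply Cauchy--Schwarz:
\begin{equation}\label{eq:mazur}
\tfrac12|\langle j_NG\rangle|\le\sqrt{\Q(T)}\,\big(\|G\|_2/T+\|\dot G\|_2\big).
\end{equation}

To obtain uniformity in $V$, we need a density for the energy current whose time derivative has no term of order $V^2$. We take
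\begin{equation}
J_x=\tfrac12(a_{x-1,x+1}+a_{x,x+2})+Vj_x(z_{x-1}+z_{x+2}),\qquad3\le x\le L-3 .
\end{equation}
At zero field, direct commutation gives
\begin{align}
\dot{\jmath}_x&=\vartheta_{x+1}-\vartheta_x+2(z_x-z_{x+1})+V(z_{x+2}-z_{x-1})b_{x,x+1},\label{eq:jdot}\\
\dot a_{x-1,x+1}&=b_{x-1,x+2}+b_{x-1,x}-b_{x,x+1}-b_{x-2,x+1}+V(z_{x+2}-z_{x-2})\vartheta_x .
\end{align}
The $V^2$ term of $\dot J_x$ is proportional to $z_{x+2}^2-z_{x-1}^2=0$. Using $\{j_{x-1},j_x\}=2z_x\vartheta_x$ and $\{\vartheta_x,z_{x\pm1}\}=0$, one finds $\dot J_x=F_x-F_{x+1}$, where
\begin{align}
F_x={}&\tfrac12(b_{x-1,x}+b_{x,x+1}-b_{x-2,x+1}-b_{x-1,x+2})+2V(z_{x-1}z_x+z_xz_{x+1}-z_{x-1}z_{x+1})\nonumber\\
&+V\big[j_{x-2}j_x+j_{x-1}j_{x+1}-\vartheta_x\big(z_x+\tfrac12z_{x-2}+\tfrac12z_{x+2}\big)\big].
\end{align}
The fields add to $\dot J_x$ a local term of zero mean and of norm at most $C(1+V)h$.

Let $\lambda=\min(\lfloor\Lambda\rfloor,N-2)$, so that $\lambda\asymp\Lambda$. Put $g_x=(1-|x-N|/\lambda)_+$ and $G=\sum_xg_xJ_x$. The field-free part of $\dot G$ is $\sum_x(g_x-g_{x-1})(F_x-\langle F_x\rangle)$, because $\langle F_x\rangle$ is independent of $x$. Centred terms with disjoint supports are uncorrelated, so
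\begin{equation}
\|G\|_2^2\le C(1+V)^2\lambda,\qquad\|\dot G\|_2^2\le C(1+V)^2(\lambda^{-1}+h^2\lambda).
\end{equation}
Only the part of $G$ that hops between dots $N$ and $N+1$ overlaps with $j_N$. Hence
\begin{equation}
\langle j_NG\rangle=V\langle j_N^2\rangle\langle z_{N-1}+z_{N+2}\rangle=-\frac{3V}{16}.
\end{equation}
Equation~\eqref{eq:mazur} now gives
\begin{equation}\label{eq:lin}
\Q(T)\ge c\,\frac{V^2}{(1+V)^2}\,\Lambda .
\end{equation}
This proves the first claim. It also proves the second when $V\ge\Lambda^{-1/3}$.

For $V<\Lambda^{-1/3}$, take instead $G=\sum_xg_xj_x$ with $\lambda\asymp\Lambda^{1/3}$. Then $\langle j_NG\rangle=3/8$ and $\|G\|_2^2\le C\lambda$. Equation~\eqref{eq:jdot} gives $\|\dot G\|_2^2\le C[\lambda^{-1}+(V+h)^2\lambda]\le C/\lambda$. Hence $\Q\ge c\Lambda^{1/3}$.

\emph{Part (b).} Let $\Delta=h_N-h_{N+1}+V(n_{N-1}-n_{N+2})$, and let $\delta$ be the smallest modulus of its eigenvalues. There are at most three distinct eigenvalues, so $\Pr(\delta<s)\le3s/h$ for every $V$.

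Put $Y=b_{N,N+1}\Delta^{-1}$, which has norm $1/\delta$. The diagonal part of $H$ contributes exactly $j_N$ to $\dot Y$, and at most four hopping terms fail to commute with $Y$. Thus $\|\dot Q+\dot Y\|\le8/\delta$. Since also $\|\dot Q\|=1$,
\begin{equation}
\|q(t)\|\le\min\{t,(2+8t)/\delta\}.
\end{equation}
It follows that
\begin{equation}
\E\|q(t)\|^2\le\int_0^t2s\,\frac{3(2+8t)}{hs}\,ds=\frac{12t+48t^2}h .
\end{equation}
Averaging over $t\in[0,T]$ proves (b). \hfill$\square$

\end{document}
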